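\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\title{\boldmath Minimal Warm Inflation from a Graded Clockwork}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Minimal Warm Inflation with a periodic potential needs a hierarchy between the decay constants of the potential, $f_b$, and of the sphaleron friction, $f_a$. Recent work found that the CMB requires $f_b/f_a\gtrsim10^7$ and a thermalized inflaton, and that clockwork models cannot supply this hierarchy. We show that these obstacles can be removed. We obtain the weak-dissipation spectrum in closed form for any temperature exponent of the friction below four. Once the running of the gauge coupling is included, the cosine potential with a pure $SU(2)$ plasma fits the measured spectrum for $f_b/f_a\simeq(4\text{--}5)\times10^3$, without a thermalized inflaton. These solutions have $T<f_a$ and a Chern-Simons chemical potential in the range where linear response has been tested on the lattice. We then show that a clockwork chain limits the slope of the potential rather than its height, and that graded decay constants nearly saturate the limit. This leads to a renormalizable model with seven complex scalars and six heavy doublets, which gives $n_s=0.968$, $r=0.027$ and $\alpha_s=4\times10^{-4}$.}

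\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

An early period of accelerated expansion explains the flatness and homogeneity of the universe and provides the seeds of the anisotropies in the Cosmic Microwave Background (CMB) \cite{Guth,Linde,AS}. In cold inflation (CI) the radiation of the hot big bang is produced afterwards. In warm inflation (WI) \cite{Berera} it is produced throughout, by a friction acting on the inflaton $\phi$, and thermal fluctuations contribute to the primordial spectrum. The main difficulty of WI is to obtain this friction without large thermal corrections to the potential.

Minimal Warm Inflation (MWI) achieves this by taking the inflaton to be an axion of a non-Abelian gauge sector \cite{BGK,LP,KLP,MG}. Sphaleron transitions provide the friction \cite{MMS}, and the shift symmetry protects the potential. The same symmetry suggests a periodic potential \cite{FFO}. However, if a single decay constant controls both the potential and the friction, strong dissipation cannot be sustained \cite{Zell}.

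Bastero-Gil, Garc\'ia Osorio and Torres Manso \cite{NSMWI} therefore allowed for two decay constants, $f_a$ in the friction and $f_b$ in the potential. Treating the gauge coupling as a constant, they found agreement with the CMB for $f_b/f_a\sim10^7$--$10^{11}$, provided that the inflaton fluctuations are thermal. Using the bound of \cite{AFR,BRX}, they concluded that the clockwork mechanism \cite{KNP,CKY,CI,KR} cannot produce the required hierarchy, and they left its origin open.

Further difficulties have appeared since. Ghoshal and Strumia \cite{GS} showed that the Standard Model version of MWI \cite{BDZ} has a temperature $T\gg f_a$ and a chemical potential $\mu=|\dot\phi|/f_a$ of order $10^2$--$10^3\,T$ (see also \cite{Mojahed}). Linear response has only been tested up to $\mu=6T$ \cite{Moore}. They pointed to a more strongly coupled dark sector with a few heavy fermions as a way forward. Their example still has $\mu/T\simeq25$--$100$, and they noted that no model for the hierarchy is known. Explicit constructions of a different kind, with Ohmic friction or a holographic bath, have been given in \cite{Ohmic,Holo}.

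In this paper we construct a renormalizable model of MWI with a cosine potential that generates the hierarchy and fits the measured spectrum. At CMB scales it has $T<f_a$ and $\mu<6T$. The construction rests on three results:
\begin{itemize}
\item The thermal spectrum at weak dissipation, computed numerically for cubic friction in \cite{MG}, can be found in closed form for a general temperature dependence.
\item The running of the gauge coupling opens a viable region in which the hierarchy is three orders of magnitude below the smallest one in \cite{NSMWI}. It needs neither a thermalized inflaton nor a prescription for the frequency of its fluctuations.
\item The clockwork bound $\Lambda\lesssim f_a$ on the height $\Lambda^4$ of the potential is not necessary. The correct condition is $|V'|\lesssim f_a^3$, and we give a chain that attains it.
\end{itemize}
Like \cite{NSMWI}, we take the sphaleron friction from the literature and treat the plasma as an ideal radiation fluid. All our numbers follow by substitution in the formulas given here.

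The paper is organized as follows. Section \ref{sec:MWI} presents the friction and the spectrum, and section \ref{sec:pheno} the viable solutions. In section \ref{sec:model} we derive the clockwork bound and build the model. Section \ref{sec:disc} examines the approximations, and we conclude in section \ref{sec:concl}. The longer derivations are in the appendices.

\section{Minimal warm inflation with a running coupling}
\label{sec:MWI}

We consider a pure $SU(N_c)$ gauge theory coupled to the inflaton through
\begin{equation}
\mathcal L\supset-V(\phi)-\frac{\phi}{f_a}\frac{\alpha}{8\pi}F^a_{\mu\nu}\tilde F^{a\mu\nu},
\qquad V=\Lambda^4\left[1-\cos\frac{\phi}{f_b}\right],
\label{eq:L}
\end{equation}
with $\tilde F^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$. In terms of the dissipative coefficient $\Upsilon$ and the ratio $Q=\Upsilon/3H$, the slow-roll equations are
\begin{equation}
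3H(1+Q)\dot\phi=-V',\qquad 4H\rho_R=\Upsilon\dot\phi^2,\qquad 3m_p^2H^2=V.
\label{eq:SR}
\end{equation}
Here $m_p=2.435\times10^{18}$ GeV and $\rho_R=\pi^2g_*T^4/30$. Only the gauge bosons are in the bath, so $g_*=2(N_c^2-1)$. We write $\epsilon=m_p^2V'^2/2V^2$ and $\nu=m_p^2/f_b^2$. For the cosine, $m_p^2V''/V=\epsilon-\nu/2$.

We use the friction of \cite{KLP,LNPR}, which is also the one adopted in \cite{NSMWI}. At frequencies well below $T$ it reads
\begin{equation}
\Upsilon=c\,\frac{T^3}{f_a^2},\qquad c=\kappa\left(1-N_c^{-2}\right)\lambda^5,\qquad \lambda=N_c\alpha,\qquad \kappa=1.5 .
\label{eq:Ups}
\end{equation}
We evaluate the coupling at the scale $2\pi T$. At two loops it runs as
\begin{equation}
-\frac{d\ln\lambda}{d\ln T}=b(\lambda)=b_0\lambda(1+b_1\lambda),\qquad b_0=\frac{11}{6\pi},\qquad b_1=\frac{17}{22\pi}.
\label{eq:run}
\end{equation}
The local temperature exponent of the friction is therefore
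\begin{equation}
q\equiv\frac{d\ln\Upsilon}{d\ln T}=3-5b(\lambda).
\label{eq:q}
\end{equation}
For the couplings $\alpha\sim10^{-3}$ in the benchmarks of \cite{NSMWI}, $q=3$ is an excellent approximation. Because of the fifth power in \eqref{eq:Ups}, however, $q$ has already fallen to $3/2$ at $\lambda=0.46$.

Running couplings have been used in MWI before \cite{KLP,BDZ}, and phenomenological studies have found that warm natural inflation fares better with linear than with cubic friction \cite{MAVF}. We will use the fact that asymptotic freedom supplies such a softer friction without any new ingredient.

\subsection{Primordial spectrum at weak dissipation}

For $Q\ll1$ the friction is too slow to thermalize horizon-size inflaton modes. Their spectrum is the sum of the vacuum contribution and the one sourced by the sphaleron noise \cite{MG},
\begin{equation}
P_{\mathcal R}=\left(\frac{H^2}{2\pi\dot\phi}\right)^2(1+x),\qquad x=C(q)\,Q\,\frac TH .
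\label{eq:PR}
\end{equation}
The value $C=2\pi$ is often used, but it counts only the direct action of the noise on $\phi$. By energy conservation the noise also perturbs the temperature \cite{BBMR,MG}, and hence the friction. This feedback remains of order one as $Q\to0$, because $\rho_R$ is itself proportional to $Q$.

In appendix \ref{app:spec} we solve the coupled system at leading order in $Q$ and in slow roll. For $0\le q<4$ we find
\begin{equation}
C(q)=2\pi\,\frac{4+q+q^2I(q)}{4-q},\qquad
I(q)=\int_0^1ds\;s^{3-q}\left(\frac{3}{1+2s}\right)^{3/2}.
\label{eq:C}
\end{equation}
There are two checks. For constant friction $C(0)=2\pi$, as expected. For cubic friction $I(3)=3(\sqrt3-1)$, so that
\begin{equation}
\frac{C(3)}{12}=\frac\pi6\left(27\sqrt3-20\right)=14.01 .
\end{equation}
This is the quantity called $F_2(0)$ in \cite{MG}, where numerical integration gave $F_2(0)\approx13.9$.

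\subsection{Observational predictions}

At leading order in $Q$, eqs.~\eqref{eq:SR} give $\dot\phi^2=2\epsilon H^2m_p^2$ and $T^4/\Upsilon\propto\epsilon H$. The evolution with the number of e-folds $N$ is then
\begin{equation}
\frac{d\ln H}{dN}=-\epsilon,\qquad\frac{d\ln\epsilon}{dN}=2\epsilon+\nu,\qquad\frac{d\ln T}{dN}=\frac{\epsilon+\nu}{4-q}.
\end{equation}
Define $q_i=d^iq/d(\ln T)^i$ and $\ell_i=d^i\ln C/dq^i$. Since $x\propto C\,\Upsilon T/H^2$,
\begin{equation}
\sigma\equiv\frac{d\ln x}{dN}=\gamma\,(\epsilon+\nu)+2\epsilon,\qquad\gamma=\frac{1+q+\ell_1q_1}{4-q}.
\label{eq:sigma}
\end{equation}
The term $\ell_1q_1$ is the reason why $C$ is needed as a function of $q$. In terms of the thermal fraction $w=x/(1+x)$, which obeys $dw/dN=w(1-w)\sigma$, the observables are
\begin{align}
n_s&=1-4\epsilon-\nu+w\sigma,\qquad\qquad r=16\epsilon\,(1-w),\label{eq:ns}\\
\alpha_s&=w(1-w)\sigma^2-4\epsilon(2\epsilon+\nu)+w\left[\frac{\gamma_1(\epsilon+\nu)^2}{4-q}+(\gamma+2)\,\epsilon(2\epsilon+\nu)\right],\label{eq:as}
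\end{align}
where
\begin{equation}
\gamma_1\equiv\frac{d\gamma}{d\ln T}=\frac{(1+\gamma)q_1+\ell_2q_1^2+\ell_1q_2}{4-q}.
\end{equation}

The amplitude $P_{\mathcal R}=2.1\times10^{-9}$ fixes the remaining quantities. Combining $\rho_R=\frac34Q\dot\phi^2$ with \eqref{eq:PR} and \eqref{eq:Ups}, and using $\mu=|\dot\phi|/f_a$, we obtain
\begin{equation}
\left(\frac TH\right)^5=\frac{45\,x(1+x)}{8\pi^4g_*P_{\mathcal R}\,C},\qquad
\left(\frac\mu T\right)^2=\frac{2\pi^2g_*}{15\,c}\frac HT,\qquad
\frac{f_b}{f_a}=\frac{\mu/H}{\sqrt{2\epsilon\nu}} .
\label{eq:norm}
\end{equation}
The second relation was given in \cite{GS}. Finally, $H^2=\pi^2m_p^2P_{\mathcal R}\,r/2$ and $\Lambda^4=\frac32m_p^2H^2(1+2\epsilon/\nu)$.

\section{A phenomenologically viable model with a moderate hierarchy}
\label{sec:pheno}

Eqs.~\eqref{eq:norm} show that a large $c$ and a small $g_*$ reduce both $\mu/T$ and the hierarchy. We therefore take $N_c=2$ and choose the coupling so that $q=3/2$ when the pivot scale crosses the horizon. Quantities at that time carry a star. From \eqref{eq:Ups}--\eqref{eq:q} and appendix \ref{app:spec},
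\begin{equation}
\begin{aligned}
\lambda_*&=0.4617,&\quad \alpha_*&=0.231,&\quad c_*&=0.02359,\\
q_1&=0.496,& q_2&=-0.340,& C&=17.17,\\
\ell_1&=0.911,& \ell_2&=0.458,&&
\end{aligned}
\end{equation}
which give $\gamma=1.181$ and $\gamma_1=0.354$. A constant coupling would instead give $\gamma=4$.

A solution is now specified by $f_b$, $\epsilon_*$ and $x_*$. Table \ref{tab:pts} lists three of them. We have chosen $x_*$ so that the hierarchy matches, to better than one per cent, an integer that the model of section \ref{sec:model} produces. The number of e-folds $N_*$ left until the end of inflation is bounded in appendix \ref{app:N}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & A & B & C\\
\hline
$f_b/m_p$ & $5$ & $4.5$ & $4$\\
$\epsilon_*$ & $2.5\times10^{-3}$ & $1.8\times10^{-3}$ & $1.3\times10^{-3}$\\
$x_*$ & $0.49$ & $0.97$ & $0.71$\\
\hline
$n_s$ & $0.968$ & $0.975$ & $0.965$\\
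$r$ & $0.027$ & $0.015$ & $0.012$\\
$\alpha_s$ & $4\times10^{-4}$ & $1.0\times10^{-3}$ & $1.5\times10^{-3}$\\
$N_*$ & $54.4$--$57.1$ & $53.9$--$59.5$ & $51.0$--$56.9$\\
\hline
$f_b/f_a$ & $6\cdot3^6=4374$ & $7\cdot3^6=5103$ & $7\cdot3^6=5103$\\
$f_a$ [GeV] & $2.78\times10^{15}$ & $2.15\times10^{15}$ & $1.91\times10^{15}$\\
$\Lambda$ [GeV] & $1.13\times10^{16}$ & $9.6\times10^{15}$ & $9.1\times10^{15}$\\
$H_*$ [GeV] & $4.06\times10^{13}$ & $3.00\times10^{13}$ & $2.73\times10^{13}$\\
\hline
$Q_*$ & $2.5\times10^{-3}$ & $4.1\times10^{-3}$ & $3.3\times10^{-3}$\\
$T_*/H_*$ & $11.4$ & $13.9$ & $12.7$\\
$T_*/f_a$ & $0.17$ & $0.19$ & $0.18$\\
$\mu_*/T_*$ & $5.4$ & $4.9$ & $5.1$\\
\hline
\end{tabular}
\caption{Solutions for the cosine potential and a pure $SU(2)$ plasma with $\alpha_*=0.231$. The first three rows are inputs. The others follow from eqs.~\eqref{eq:PR}, \eqref{eq:sigma}--\eqref{eq:norm} and \eqref{eq:Nbound}.}
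\label{tab:pts}
\end{table}

The three points cover the range of current measurements of the tilt. Point A matches the combined CMB result $n_s=0.9682\pm0.0032$ \cite{Balkenhol}. Point B matches $n_s=0.9743\pm0.0034$ from Planck, ACT and baryon acoustic oscillations \cite{ACT}. Point C matches the Planck value $n_s=0.9649\pm0.0042$ \cite{Planck} used in \cite{NSMWI}. All three satisfy $r<0.034$ \cite{Balkenhol} and lie inside the 68\% interval $\alpha_s=-0.0045\pm0.0067$ \cite{Planck}.

The mechanism is easily seen at point A. The vacuum part of the spectrum has tilt $1-4\epsilon-\nu=0.950$, which is too red, and alone it would give $r=0.040$. The thermal part has tilt $0.950+\sigma=1.005$. A thermal fraction of one third corrects both observables. Since $\sigma$ is small, the transition between the two parts is slow and the running is small. Little tuning is involved: $n_s$ stays within $0.004$ of its central value for $0.35\lesssim x_*\lesssim0.67$. With a constant coupling we would have $\sigma=0.175$, and the same $n_s$ would imply $r\simeq0.036$ and $\alpha_s\simeq2.5\times10^{-3}$, just beyond the limits above.

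The plasma is also much closer to equilibrium than in earlier solutions. The benchmark of \cite{NSMWI} with $f_a=10^{12}$ GeV, $\alpha=10^{-3}$ and $r=0.02$ has $T\sim H\simeq3.5\times10^{13}$ GeV, so that $T/f_a\sim30$ and $\mu/T\sim10^5$. In table \ref{tab:pts} we have $T_*/f_a<0.2$ and $\mu_*/T_*<6$. The classical $SU(2)$ simulations of \cite{Moore} found a linear response over this range of $\mu/T$.

\section{Building the hierarchy}
\label{sec:model}

Our solutions have $\Lambda/f_a\simeq4$--$5$, so they still violate the clockwork condition $\Lambda\lesssim f_a$ applied in \cite{NSMWI}. That condition \cite{AFR,BRX} results if the potential of every link must be higher than that of the inflaton, or if all the decay constants in the chain are comparable. Neither assumption is necessary, since a link only has to withstand the force that passes through it. A criterion of this type is known for two axions with monodromy \cite{Dante}, and non-uniform clockworks have been considered in \cite{BenDayan}. Here we find the force on each link in the presence of friction and determine the best possible chain.

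\subsection{The clockwork bound}

Consider $n+1$ angles $\theta_j$ with
\begin{equation}
\mathcal L=\frac12\sum_{j=0}^nf_j^2(\partial\theta_j)^2-U(\theta_0)-\sum_{j=1}^n\Lambda_j^4(1-\cos\chi_j)-\mathcal N\theta_n\frac{\alpha}{8\pi}F\tilde F,
\qquad\chi_j=\theta_j-p_j\theta_{j-1},
\label{eq:chain}
\end{equation}
where $U$ is any periodic potential and $p_j$ and $\mathcal N$ are positive integers. Link $j$ gives the canonical field $f_j\theta_j$ a quartic coupling $\Lambda_j^4/f_j^4$. We therefore impose the perturbativity condition
\begin{equation}
\Lambda_j^4\le\beta f_j^4,\qquad\beta\lesssim1 .
\label{eq:pert}
\end{equation}

Let $P_j=p_1\cdots p_j$, with $P_0=1$, and define
\begin{equation}
f_b^2=\sum_jP_j^2f_j^2,\qquad s_l=\sum_{j\ge l}\frac{P_j^2f_j^2}{f_b^2}\le1,\qquad\phi=\frac1{f_b}\sum_jP_jf_j^2\theta_j .
\end{equation}
From $\theta_j/P_j=\theta_0+\sum_{l\le j}\chi_l/P_l$ we obtain the exact relations
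\begin{equation}
\theta_0=\frac\phi{f_b}-\sum_{l=1}^n\frac{s_l\chi_l}{P_l},\qquad
\frac{\theta_n}{P_n}=\frac\phi{f_b}+\sum_{l=1}^n\frac{(1-s_l)\chi_l}{P_l}.
\label{eq:ends}
\end{equation}
The differences $\theta_j/P_j-\phi/f_b$ depend only on the $\chi_l$, and their sum with weights $P_j^2f_j^2$ vanishes. Hence $\phi$ is canonically normalized and has no kinetic mixing with the $\chi_l$. When the $\chi_l$ are frozen we recover \eqref{eq:L}, with $V'=U'/f_b$ and
\begin{equation}
f_a=\frac{f_b}{\mathcal NP_n}.
\end{equation}

The chain acts as a clockwork if each $\chi_l$ follows an equilibrium point adiabatically. By \eqref{eq:SR}, the plasma exerts the mean force
\begin{equation}
\frac1{f_a}\Big\langle\frac{\alpha}{8\pi}F\tilde F\Big\rangle=\Upsilon\dot\phi=-\frac{Q}{1+Q}V'.
\end{equation}
Varying \eqref{eq:chain} with respect to $\chi_l$ at fixed $\phi$ and using \eqref{eq:ends}, the equilibrium condition becomes
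\begin{equation}
\Lambda_l^4\sin\chi_l=\frac{f_bV'}{P_l}\;\frac{s_l+Q}{1+Q}.
\label{eq:force}
\end{equation}
The last factor lies between $s_l$ and $1$ for every $Q$. The force is thus divided by the gear ratio at each step, and the links next to the plasma carry very little of it.

Eq.~\eqref{eq:force} gives a necessary condition for any chain. For the last link, $f_b/P_n=\mathcal Nf_a$ and $f_n^2=s_n(\mathcal Nf_a)^2$. Then $|\sin\chi_n|\le1$ and \eqref{eq:pert} imply $s_n\mathcal Nf_a|V'|\le\beta s_n^2(\mathcal Nf_a)^4$. Since $s_n\le1$,
\begin{equation}
|V'|\le\beta\,(\mathcal Nf_a)^3 .
\label{eq:bound}
\end{equation}

To see that this condition is almost sufficient, take a common ratio $p_j=p\ge2$ and the graded profile
\begin{equation}
f_j=p^{(n-j)/4}f_n,\qquad\Lambda_j^4=\beta f_j^4 .
\label{eq:graded}
\end{equation}
Now $P_j\Lambda_j^4$ is the same for all links, and $s_n^{-1}=\sum_{m=0}^np^{-3m/2}<(1-p^{-3/2})^{-1}$. Eq.~\eqref{eq:force} gives, for every link and every $Q$,
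\begin{equation}
|\sin\chi_j|\le\delta\equiv\frac{\max|V'|}{\beta\,(1-p^{-3/2})^2\,(\mathcal Nf_a)^3}.
\label{eq:delta}
\end{equation}
An equilibrium exists whenever $\delta<1$. For $p=3$ this threshold differs from \eqref{eq:bound} by a factor $1.53$ in the slope, or 15\% in $f_a$.

For $\delta\ll1$ the equilibrium is stable. Up to corrections that vanish with $\delta$, the $n$ heavy angular modes have masses
\begin{equation}
m_\chi\ge\sqrt\beta\,(p^{3/4}-1)f_n ,
\label{eq:gear}
\end{equation}
as shown in appendix \ref{app:mass}. They follow the equilibrium adiabatically if $m_\chi\gg H$. For the cosine, integrating them out changes the potential by an amount of size $\frac12\sum_j\Lambda_j^4\chi_j^2\lesssim\delta\Lambda^4/[2(p-1)]$.

For the cosine and $\beta\sim1$, the largest gear ratio is therefore
\begin{equation}
P_n\sim\left(f_b/\Lambda\right)^{4/3},
\end{equation}
in place of $f_b/\Lambda$. With $\Lambda\simeq10^{16}$ GeV and $f_b\simeq5m_p$ this means $\mathcal Nf_a\gtrsim10^{15}$ GeV. No chain of the form \eqref{eq:chain} with moderate $\mathcal N$ reaches the region $f_a\le10^{12}$ GeV of \cite{NSMWI}, but all the points in table \ref{tab:pts} are allowed.

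The result also applies to other periodic potentials and to strong dissipation. From \eqref{eq:SR} and \eqref{eq:Ups},
\begin{equation}
\frac{|V'|}{(\mathcal Nf_a)^3}=\mathcal Nc\;\frac\mu T\left(1+\frac1Q\right)\left(\frac{T}{\mathcal Nf_a}\right)^4 .
\end{equation}
For $Q\ge1$, $\mu\le6T$, $c\le0.03$ and $\mathcal N\le10$, the right-hand side is below $4(T/\mathcal Nf_a)^4$. In that regime the hierarchy requires only $T\ll\mathcal Nf_a$, which is already needed to keep the Peccei-Quinn symmetry broken \cite{GS}.

\subsection{A renormalizable model}

We realize \eqref{eq:graded} with the scalar chain of \cite{KR}, now with unequal mass parameters, and generate the gauge coupling with heavy fermions \cite{Kim,SVZ}. The fields are seven complex singlets $\Phi_0,\dots,\Phi_6$ and $\mathcal N$ Dirac doublets $\psi_i$ of $SU(2)$:
\begin{equation}
-\mathcal L\supset\sum_{j=0}^6\left(\lambda_\Phi|\Phi_j|^4-m_j^2|\Phi_j|^2\right)
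-\left[h\sum_{j=1}^6\Phi_{j-1}^3\Phi_j^\dagger+M_0^3\,\Phi_0-y\,\Phi_6\sum_{i=1}^{\mathcal N}\bar\psi_{iL}\psi_{iR}+{\rm h.c.}\right].
\label{eq:UV}
\end{equation}
A constant is added to cancel the vacuum energy. There is a global $U(1)$ under which $\Phi_j$ has charge $3^j$, broken only by the soft term $M_0^3$ and by the anomaly. The only other renormalizable scalar interactions that it allows are the portals $|\Phi_i|^2|\Phi_j|^2$. These do not depend on the phases, and we take them to be small.

Writing $\Phi_j=f_je^{i\theta_j}/\sqrt2$ and integrating out the fermions gives \eqref{eq:chain} with $n=6$ and $p=3$. The profile \eqref{eq:graded} is obtained for
\begin{equation}
\beta=\frac{3^{3/4}}2h,\qquad
m_j^2=\begin{cases}(\lambda_\Phi-\beta)f_j^2,&j=0,6,\\(\lambda_\Phi-2\beta)f_j^2,&j=1,\dots,5,\end{cases}
\label{eq:match}
\end{equation}
and the height of the cosine is $\Lambda^4=\sqrt2M_0^3f_0$. In appendix \ref{app:mass} we show that the potential is bounded below for $\lambda_\Phi>2h$, and that the radial modes have $m_r^2\ge(2\lambda_\Phi-4\beta)f_6^2$.

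For point A we choose
\begin{equation}
\mathcal N=6,\qquad\lambda_\Phi=\tfrac12,\qquad h=\tfrac1{40},\qquad y=1,\qquad f_6=1.50\times10^{16}\ {\rm GeV}.
\end{equation}
Then $\beta=0.0285$, $f_b=5m_p$ and $f_b/f_a=4374$. The largest expectation value, $f_0=7.8\times10^{16}$ GeV, is well below $m_p$. The gauge theory is asymptotically free because $\mathcal N<11$. The links are displaced by at most $\delta=0.016$, and the heavy states have masses
\begin{equation}
m_\chi\gtrsim3.2\times10^{15}\ {\rm GeV}\simeq80H_*\simeq7T_*,\qquad
m_\psi=\frac{yf_6}{\sqrt2}\simeq23T_*,\qquad m_r\gtrsim30T_* .
\end{equation}
At CMB scales they are all absent from the plasma, and the coupling runs as in the pure gauge theory.

The corrections to \eqref{eq:L} are small. The displacement of the links changes the potential by at most $0.004\Lambda^4$. The soft term shifts $f_0$ by a fraction of order $\Lambda^4/f_0^4\simeq4\times10^{-4}$. The rotation of $\Phi_6$ shifts $f_6$ by a fraction of order $(\mu_*/\mathcal Nm_r)^2\lesssim10^{-3}$. Points B and C are obtained with the same couplings, $\mathcal N=7$, and $f_6=1.35\times10^{16}$ GeV and $1.20\times10^{16}$ GeV respectively. Both have $\delta<0.017$.

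This margin comes from the grading. In a uniform chain with the same $h$, $\mathcal N$, $f_a$ and $f_b$ as point A, eq.~\eqref{eq:force} would require $\sin\chi_1\simeq7$ at the steepest point of the potential, so the first link would slip.

\section{Discussion: the range of validity of the model}
\label{sec:disc}

Two of the questions left open in \cite{NSMWI} do not affect these solutions. The first is the thermalization of the inflaton. We have not assumed it, and the excitation caused by the bath is the term $x$ in \eqref{eq:PR}. The second is the frequency $\omega$ at which the friction is evaluated. In the full expression of \cite{KLP,LNPR}, the dependence on $\omega$ sets in at $5.1\lambda T$, which is $27H_*$ at point A. The inflaton mass is $m=\Lambda^2/f_b=0.26H_*$, so taking $\omega=m$ in place of $\omega=0$ changes $\Upsilon$ by about $10^{-4}$.

The $SU(2)$ sector also generates a potential of period $2\pi f_a$, with a height set by the topological susceptibility $\chi_{\rm top}$. At point A we have $f_a|V'|\simeq51T_*^4$. The additional force is negligible, since $\chi_{\rm top}\ll T^4$ in the deconfined phase.

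The main uncertainty lies in the description of the plasma. Our coupling corresponds to $T_*\simeq2.7\Lambda_{\overline{\rm MS}}$, roughly twice the deconfinement temperature \cite{LTW,ATT}. At this temperature \eqref{eq:Ups} is an extrapolation from weak coupling, and the equation of state differs from the ideal one by tens of per cent. The separation from the Hubble scale is also moderate, with $T_*\simeq11H_*$ and $\lambda_*^2T_*\simeq2.4H_*$. Momenta above $T$ account for only about 3\% of the thermal spectrum (appendix \ref{app:spec}), but we have not computed the viscous corrections. Nor have we included a helicity chemical potential \cite{BHM}, which could lower $c$ and so raise $\mu/T$. The entries of table \ref{tab:pts} are therefore leading-order predictions.

The existence of a viable spectrum is less sensitive to these effects than its location in parameter space. A change in the normalization of $\Upsilon$ or $C$ can be absorbed in $f_a$, and the plasma enters \eqref{eq:ns} only through $x_*$ and $\sigma$. At point A we found $\sigma=0.055$. For any $\sigma$ between $0.025$ and $0.10$, the choice $w=0.018/\sigma$ again gives $n_s=0.968$, with $r<0.033$ and $w(1-w)\sigma^2<1.5\times10^{-3}$.

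We have assumed that a deconfined plasma is present a few e-folds before CMB scales leave the horizon; see \cite{DGK} for its generation from cold initial conditions. In roughly the last ten e-folds the temperature rises enough for the heavy fields to begin to be populated. This can alter the frictional part of $N_*$, but not its lower bound or the spectrum at a given $\epsilon_*$. Finally, as in other clockwork models with $f_b>m_p$, we assume that Planck-suppressed operators respect the global symmetry. The model is a completion within field theory, and we make no claim about its embedding in quantum gravity.

\section{Conclusions}
\label{sec:concl}

We have shown that Minimal Warm Inflation with a cosine potential can be realized by a weakly coupled clockwork. The closed-form spectrum \eqref{eq:C} allows the running of the gauge coupling to be included analytically. For $SU(2)$ with $\alpha_*\simeq0.23$ the running halves the temperature exponent of the friction. The measured tilt and the limits on $r$ and $\alpha_s$ are then met with $f_b/f_a\simeq(4\text{--}5)\times10^3$, compared with $10^7$--$10^{11}$ in \cite{NSMWI}. The inflaton need not be thermal, and at CMB scales the solutions avoid the large values of $T/f_a$ and $\mu/T$ identified in \cite{GS}.

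On the model-building side, every perturbative chain of the form \eqref{eq:chain} obeys $|V'|\le\beta(\mathcal Nf_a)^3$, at weak or strong dissipation. The graded chain comes within 15\% of the resulting limit on $f_a$. The Lagrangian \eqref{eq:UV} implements it with sub-Planckian expectation values and an asymptotically free gauge group.

Our examples have $r=0.012$--$0.027$ and a small positive running, so improved B-mode measurements will test them. Three calculations remain. The first is the bispectrum, which is known for cubic friction \cite{MG} but not for $q\simeq3/2$, and which may constrain the model further. The second is the transfer of energy to the Standard Model, which would fix $N_*$. The third is a lattice determination of the $SU(2)$ sphaleron rate at a few times the critical temperature, which would remove the largest uncertainty in the predictions.

\appendix

\section{The thermal spectrum in closed form}
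\label{app:spec}

At leading order in slow roll, metric perturbations and the variation of the background can be neglected, and $|\mathcal R|=H|\delta\phi/\dot\phi|$ at late times \cite{MG}. Let $\mathbf v$ be the velocity of the fluid, and define
\begin{equation}
Y=\frac{H\,\delta\rho_R}{\dot\phi},\qquad D=\frac{4\rho_R}{3\dot\phi}\,\frac{\nabla\cdot\mathbf v}{a}.
\end{equation}
Eq.~\eqref{eq:SR} gives $\dot\phi\,\delta\Upsilon=qY$. The inflaton equation and the conservation of energy and momentum then read
\begin{align}
\delta\ddot\phi+(3H+\Upsilon)\delta\dot\phi+\frac{k^2}{a^2}\delta\phi&=\xi-qY,\\
\dot Y+(4-q)HY+HD&=-H\xi+2H\Upsilon\delta\dot\phi,\\
\dot D+5HD&=\frac{k^2}{a^2}\left(\frac{Y}{3H}+\Upsilon\delta\phi\right),
\end{align}
with $\langle\xi(t,\mathbf x)\xi(t',\mathbf x')\rangle=2\Upsilon Ta^{-3}\delta(t-t')\delta^3(\mathbf x-\mathbf x')$. For $q=3$ these are eqs.~(31) of \cite{MG} in different variables.

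Since $Y$, $D$ and $H^2\delta\phi$ are all of order $\xi$, the terms containing $\Upsilon$ are of relative order $Q$, and we drop them. We set $H=1$, $z=k/a$ and $\vartheta=z\,d/dz=-d/dt$.

Let $G_l(z)=j_l(z)/z^l$, where $j_l$ is a spherical Bessel function. These functions satisfy
\begin{equation}
G_1'=-zG_2,\qquad(\vartheta+5)G_2=G_1 .
\label{eq:bessel}
\end{equation}
The late-time limit of the retarded Green function of a massless field is $G_1=(\sin z-z\cos z)/z^3$. Hence
\begin{equation}
\delta\phi(\infty)=\int dt\;G_1(z)\,(\xi-qY).
\end{equation}

To eliminate $Y$, suppose that $A(z)$ and $B(z)$ are bounded as $z\to0$ and solve
\begin{equation}
(\vartheta+4-q)A+\frac{z^2}3B=qG_1,\qquad(\vartheta+5)B=A .
\label{eq:adj}
\end{equation}
The fluid equations then give $d(AY-BD)/dt=-qG_1Y-A\xi$. The response $(Y,D)$ to a pulse of noise vanishes before the pulse, and for $q<4$ it decays at late times. The total derivative therefore integrates to zero, and
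\begin{equation}
\delta\phi(\infty)=\int dt\;K(z)\,\xi,\qquad K=G_1+A .
\end{equation}

We claim that, with $v(s)=\sqrt{(1+2s)/3}$, eqs.~\eqref{eq:adj} are solved by
\begin{equation}
A=\frac q2\int_0^1ds\;s^{1-q/2}\,G_1(vz),\qquad B=\frac q2\int_0^1ds\;s^{1-q/2}\,G_2(vz).
\end{equation}
These are superpositions of waves with speeds between those of sound and light. The second equation in \eqref{eq:adj} follows at once from \eqref{eq:bessel}. For the first we use $\vartheta G_1(vz)=-v^2z^2G_2(vz)$, $\partial_sG_1(vz)=-z^2G_2(vz)/3$ and $v^2-1/3=2s/3$. They give
\begin{equation}
\vartheta A+\frac{z^2}3B=q\int_0^1ds\;s^{2-q/2}\,\partial_sG_1(vz)=qG_1(z)-(4-q)A ,
\end{equation}
where the last step is an integration by parts. This proves the claim.

The sourced spectrum of $\delta\phi$ is $(\Upsilon T/\pi^2)\int_0^\infty dz\,z^2K^2$. Dividing by $H^2/4\pi^2$ and comparing with \eqref{eq:PR},
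\begin{equation}
C=12\int_0^\infty dz\;z^2K^2 .
\end{equation}
We now use the Weber-Schafheitlin integral
\begin{equation}
\int_0^\infty dz\;z^2G_1(vz)\,G_1(v'z)=\frac{\pi}{6\max(v,v')^3}.
\end{equation}
Writing $A=\int G_1(vz)\,dW$ with $W(s)=q\,s^{2-q/2}/(4-q)$, we obtain
\begin{equation}
\frac{C}{2\pi}=1+2W(1)+\int_0^1\frac{d(W^2)}{v^3}=\frac{4+q}{4-q}+\frac{q^2}{4-q}\int_0^1ds\,\frac{s^{3-q}}{v^3},
\end{equation}
which is \eqref{eq:C}. At large $z$ one has $K\simeq-\cos z/z^2$. Momenta above $T$ thus contribute a fraction $6H/(CT)$ of the integral, or about $0.03$ for our solutions.

The derivatives of $C$ are most easily found by expanding $v^{-3}=[1-\frac23(1-s)]^{-3/2}$. In terms of rising factorials,
\begin{equation}
I(q)=\sum_{m=0}^\infty\left(\frac23\right)^m\frac{(3/2)_m}{(4-q)_{m+1}} .
\end{equation}
At $q=3/2$ the terms are $6(2/3)^m/[(2m+3)(2m+5)]$. Summing the series and its termwise derivatives gives
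\begin{equation}
I=\frac{15}4-\frac{9\sqrt6}{8}\,{\rm arsinh}\sqrt2=0.5914,\qquad I'=0.3195,\qquad I''=0.322,
\end{equation}
and therefore $C=17.17$, $\ell_1=0.911$ and $\ell_2=0.458$.

\section{Number of e-folds}
\label{app:N}

The dissipative ratio grows after horizon crossing, so here we use \eqref{eq:SR} and \eqref{eq:Ups} without expanding in $Q$. Inflation ends at $\epsilon=1+Q$. For the cosine, $H^2\propto(2\epsilon+\nu)^{-1}$, and the number of e-folds to the minimum in CI is
\begin{equation}
N_0(\epsilon)=\frac1\nu\ln\left(1+\frac{\nu}{2\epsilon}\right).
\end{equation}
Along the trajectory $dN=(1+Q)|dN_0|$ and $\epsilon\,|dN_0|=-d\ln H$. It is therefore enough to bound $Q/\epsilon$.

The temperature is determined by
\begin{equation}
\left(\frac T{T_*}\right)^4\frac{\Upsilon_*}{\Upsilon}\left(\frac{1+Q}{1+Q_*}\right)^2=\frac{\epsilon H}{\epsilon_*H_*}.
\label{eq:T}
\end{equation}
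At fixed $H$ the left-hand side increases with $T$. At $T=T_*$ it is at most $H_*/H$, provided that $1\le H_*/H\le Q_*^{-2}$. The right-hand side is at least $H_*/H$, because $\epsilon H^2$ increases. Hence $T\ge T_*$ after horizon crossing.

Let $L=\ln(T/T_*)$. Eq.~\eqref{eq:run} gives $\lambda_*/\lambda\ge1+b_0\lambda_*L$, with $b_0\lambda_*=0.2694$. By concavity, $5\ln(1+0.2694L)\ge L$ for $0\le L\le2.8$. It follows that $\Upsilon/\Upsilon_*\le(T/T_*)^2$ as long as $T\le16T_*$. In this range \eqref{eq:T} implies
\begin{equation}
\frac\Upsilon{\Upsilon_*}\le\frac{T^2}{T_*^2}\le\frac{\epsilon H}{\epsilon_*H_*}\left(\frac{1+Q_*}{1+Q}\right)^2,
\label{eq:Tb}
\end{equation}
and therefore
\begin{equation}
Q(1+Q)^2\le\varkappa\,\epsilon,\qquad\varkappa\equiv\frac{Q_*(1+Q_*)^2}{\epsilon_*}.
\end{equation}
Together with $\epsilon\le1+Q$, this gives $\epsilon\le\epsilon_e\equiv(1+\sqrt{1+4\varkappa})/2$ throughout inflation.

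For points A, B and C we have $\varkappa=1.00$, $2.28$ and $2.53$. In all three cases $H_*/H<10$ and $\epsilon H/\epsilon_*H_*<210$ up to $\epsilon_e$. By \eqref{eq:Tb} the temperature then stays below $15T_*$, so the assumed ranges are never left. Integrating $Q\le\varkappa\epsilon$, we arrive at
\begin{equation}
N_0(\epsilon_*)-N_0(1)\le N_*\le N_0(\epsilon_*)+\frac\varkappa2\ln\frac{2\epsilon_e+\nu}{2\epsilon_*+\nu}.
\label{eq:Nbound}
\end{equation}

\section{Masses of the heavy modes}
\label{app:mass}

At $\chi_j=0$ and $U=0$, the mass matrix of the canonical angular fields is $\mathcal D^T\mathcal D$, where $\mathcal D_{lj}=\Lambda_l^2(\delta_{lj}-p\,\delta_{l-1,j})/f_j$. Its nonzero eigenvalues are those of $\mathcal D\mathcal D^T$. Take a unit vector $(e_1,\dots,e_n)$ and set $e_0=e_{n+1}=0$. With the profile \eqref{eq:graded}, the triangle inequality gives
\begin{equation}
|\mathcal D^Te|^2=\beta\sum_{j=0}^n\left(f_je_j-p^{3/4}f_{j+1}e_{j+1}\right)^2\ge\beta\,(p^{3/4}-1)^2\sum_{j=1}^nf_j^2e_j^2 .
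\end{equation}
Since $f_j\ge f_n$, this proves \eqref{eq:gear}.

For the radial modes we neglect the soft term and write $|\Phi_j|=\rho_j/\sqrt2$. With the phases aligned,
\begin{equation}
V=\sum_{j=0}^6\left(\frac{\lambda_\Phi}4\rho_j^4-\frac{m_j^2}2\rho_j^2\right)-\frac h2\sum_{j=1}^6\rho_{j-1}^3\rho_j .
\end{equation}
Young's inequality, $4\rho_{j-1}^3\rho_j\le3\rho_{j-1}^4+\rho_j^4$, shows that $V$ is bounded below for $\lambda_\Phi>2h$.

The links have $\Lambda_j^4=hf_{j-1}^3f_j/2$, and we set $\Lambda_0=\Lambda_7=0$. Stationarity at $\rho_j=f_j$ requires $m_j^2f_j^2=\lambda_\Phi f_j^4-\Lambda_j^4-3\Lambda_{j+1}^4$, which is \eqref{eq:match}. For $\rho_j=f_j(1+u_j)$ the second variation is
\begin{equation}
\sum_j\left(2\lambda_\Phi f_j^4+\Lambda_j^4-3\Lambda_{j+1}^4\right)u_j^2-6\sum_j\Lambda_j^4u_{j-1}u_j
\;\ge\;\sum_j\left(2\lambda_\Phi f_j^4-2\Lambda_j^4-6\Lambda_{j+1}^4\right)u_j^2 .
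\end{equation}
Both $\Lambda_j^4$ and $3\Lambda_{j+1}^4$ are at most $\beta f_j^4$, so the right-hand side is at least $(2\lambda_\Phi-4\beta)f_6^2\sum_j(f_ju_j)^2$. As the $f_ju_j$ are canonical fields, $m_r^2\ge(2\lambda_\Phi-4\beta)f_6^2$.

\end{document}
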